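\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,stmaryrd,multicol,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\Asw}{\mathcal A^{sw}}
\newcommand{\aft}{\overrightarrow{4T}}
\newcommand{\slk}{\mathit{sl}}
\newcommand{\summary}[1]{\begin{quote}\small{\bf Section Summary.} #1\end{quote}}

\begin{document}

\title[Sliding All the Tails at Once]{w-Knots and the Alexander Polynomial:
  Sliding All the Tails at Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan and Dancso expressed the universal finite type invariant $Z$ of long
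w-knots in terms of the self-linking number and the Alexander polynomial. We
give a short proof of their formula, for all long w-knots, directly from the
defining relations of arrow diagrams.

Sliding every tail of an arrow diagram to its own head writes the diagram as a
sum over permutations, with a wheel for each non-trivial cycle. So $\log Z$ is
a sum over single cycles, and that sum is the series for $-\log\det$. No Jacobi
diagrams, Lie algebras, tangle invariants or Gaussian integrals are needed.
Neither is the structure theorem for the space of arrow diagrams, which we
obtain as a by-product.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

\subsection{A Wish}
The invariant $Z$ of a long w-knot is defined by replacing each crossing with
the exponential of an arrow. The main theorem of Bar-Natan and
Dancso~\cite{BD}, recalled below as Theorem~\ref{thm:main}, says that the
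outcome is in essence the reciprocal of a determinant. Reciprocals of
determinants are generating functions for permutations. So one may wish to see
these permutations within the arrow diagrams themselves, and to prove the
theorem by counting them. That is what this note does.

\subsection{Stories}
The proof in~\cite[Section~3.7]{BD} differentiates $Z$ using the Euler
operator, lifts the derivative to an ``infinitesimal Alexander module'' with
three kinds of generators and ten kinds of relations, and solves a linear
system in that module. It relies on the calculus of Jacobi diagrams and on the
structure theorem for their space. The signs and the powers of $X$ in its last
lemma are left to the reader, and were checked by computer.

There are other routes to related statements.
\begin{itemize}
\item Habiro, Kanenobu and Shima~\cite{HKS,HS} showed that the finite type
invariants of ribbon 2-knots are the polynomials in the coefficients of the
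Alexander polynomial. Meilhan and Yasuhara~\cite{MY} treat welded long knots
using a calculus of surgeries along trees. These results do not say which
polynomials make up $Z$.
\item Bar-Natan and Selmani~\cite{BS}, Bar-Natan~\cite{KBH} and Vo~\cite{Vo}
work with matrix-valued reductions of $Z$ on tangles, and recover the Alexander
polynomial by stitching strands together.
\item For classical knots, Kashaev~\cite{Ka} and Bosch~\cite{Bo} obtain the
Alexander polynomial by Gaussian integration from the universal invariants
associated with the affine group and with the Heisenberg algebra, respectively.
\end{itemize}
To deduce Theorem~\ref{thm:main} by the last two methods one also has to know
that the reduction loses nothing, which calls for the structure theorem again,
and to match a Burau-type determinant with the determinant of~\cite{BD}.

The proof below computes $Z$ itself, and arrives directly at the determinant
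of~\cite{BD}. It consists of a commutation lemma, a telescoping sum, and a count
of cycles. Its only outside inputs are the exponential formula and
$\log\det=\tr\log$.

\subsection{Debts}
The idea of sliding a tail along an arrow, paying for each head that it passes,
is from~\cite{BD}, where it is applied to one distinguished ``red'' leg at a
time. What is added here is that if all the tails are slid at once, then only
permutations survive. Lemma~\ref{lem:blocks} is implicit
in~\cite[Section~3.4]{BD}, in the language of Jacobi diagrams.

The closest relative of Proposition~\ref{prop:slide} is in the work of Bar-Natan
and Garoufalidis~\cite{BG}, who express the Conway weight system and the leading
coloured Jones weight system as the determinant and the permanent of the
intersection matrix of a chord diagram, and who study the other immanants too;
see also~\cite{GL}. Those are formulae for numerical weight systems, while
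Proposition~\ref{prop:slide} is an identity between diagrams. The count in
Section~\ref{subsec:count} is a variant of the standard proof of MacMahon's
master theorem by cycle decomposition.

\subsection{Plans}
Section~\ref{sec:statement} has the definitions and the statement of
Theorem~\ref{thm:main}, and Section~\ref{sec:proof} has the whole of its proof.
Section~\ref{sec:odds} contains a worked example and the structure theorem,
neither of which is used in the proof. Notation is listed in
Section~\ref{sec:glossary}.

\section{w-Knots and Arrow Diagrams}\label{sec:statement}

\summary{We recall the setting of~\cite{BD}, with diagrams written as words:
the space $\Asw$ in Section~\ref{subsec:arrows}, the invariant $Z$ in
Section~\ref{subsec:Z}, and the Alexander polynomial and the main theorem in
Section~\ref{subsec:Alexander}.}

\subsection{Arrow Diagrams and Wheels}\label{subsec:arrows}
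Write $[m]:=\{1,\dots,m\}$ and $[a,b]:=ab-ba$.

\begin{definition}
An ``arrow diagram'' of degree $m$ is an oriented line along with $m$ arrows
whose ends are distinct points on the line. Reading from left to right, it is a
word in which each of the ``tails'' $t_1,\dots,t_m$ and each of the ``heads''
$h_1,\dots,h_m$ appears once, taken up to renaming the arrows. Let $\Asw$ be the
degree-completed $\bbQ$-span of arrow diagrams, modulo
\begin{align}
  \cdots t_pt_q\cdots &= \cdots t_qt_p\cdots, \tag{TC}\\
  \cdots[h_p,t_q]\cdots h_q\cdots &= \cdots t_q\cdots[h_q,h_p]\cdots,
    \tag{$\protect\aft$}\\
  \cdots t_ph_p\cdots &= \cdots h_pt_p\cdots. \tag{RI}
\end{align}
Here $p\neq q$, and the dots stand for possibly empty words that agree on the
two sides. In $\aft$ the two displayed sites may also come in the opposite
order. Concatenation, after making the names of the arrows disjoint, turns
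$\Asw$ into an algebra.
\end{definition}

\begin{definition}
The single arrow is $D_A:=t_1h_1=h_1t_1$, and the ``$k$-wheel'' is
\begin{equation}\label{eq:wheel}
  w_k:=[h_2,t_1][h_3,t_2]\cdots[h_k,t_{k-1}][h_1,t_k].
\end{equation}
Let $w\colon x\bbQ\llbracket x\rrbracket\to\Asw$ be the continuous linear map
with $w(x^k)=w_k$.
\end{definition}

\begin{remark}
In~\cite{BD} the wheel is drawn as a Jacobi diagram, which stands for the
combination of arrow diagrams obtained by resolving each of its $k$ spokes into
a commutator. That combination is~\eqref{eq:wheel}. The signs agree as well: as
in~\cite{BD}, $w_1=h_1t_1-t_1h_1$ is $D_L-D_R$, and for the Lie algebra
of~\cite[Section~3.5.3]{BD}, where $\varphi^1$ is central and
$[x_2,\varphi^2]=\varphi^1$, the value of~\eqref{eq:wheel} is $(\varphi^1)^k$.
\end{remark}

\subsection{The Expansion}\label{subsec:Z}
Let $K$ be a long w-knot, given by a diagram with $n$ non-virtual crossings. Its
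``Gauss diagram'' $G$ has an arrow for each crossing $i\in[n]$, pointing from
the upper strand to the lower strand and marked with the sign $s_i=\pm1$ of that
crossing. The self-linking number is $\slk(K):=\sum_is_i$. The expansion
of~\cite{BD} is
\begin{equation}\label{eq:Z}
  Z(K):=\sum_{k_1,\dots,k_n\geq0}
    \frac{s_1^{k_1}\cdots s_n^{k_n}}{k_1!\cdots k_n!}\,G(k_1,\dots,k_n)
    \in\Asw,
\end{equation}
where $G(k_1,\dots,k_n)$ is $G$ with its $i$th arrow replaced by $k_i$ parallel
unsigned copies, for each $i$. By TC it does not matter how the $k_i$ tails are
matched with the $k_i$ heads, and we take the copies to be nested. We only use
Formula~\eqref{eq:Z}, and never the invariance of $Z$.

\subsection{The Alexander Polynomial}\label{subsec:Alexander}

\begin{definition}\label{def:T}
In an arrow diagram or a Gauss diagram, let $d_p=+1$ if $t_p$ precedes $h_p$ and
$d_p=-1$ otherwise. Let $T_{pq}=1$ if $h_q$ lies strictly between the two ends
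of arrow $p$ and $T_{pq}=0$ otherwise; in particular, $T_{pp}=0$. With $d_i$ and
$T$ taken from the Gauss diagram of $K$, set $S_i:=s_id_i$,
$S:=\operatorname{diag}(S_1,\dots,S_n)$, and
\[ A(K)(X):=\det\left(I+T(I-X^{-S})\right). \]
\end{definition}

This is the definition of the Alexander polynomial used in~\cite{BD}.
Lee~\cite{Lee} showed that on classical knots it gives the usual normalized
Alexander polynomial; we will not need that fact.

\begin{example}\label{ex:two}
For $G=t_1h_2h_1t_2$ with $(s_1,s_2)=(+1,-1)$ we have
$T=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $S=I$, so
$\slk=0$ and $A=1-(1-X^{-1})^2$.
\end{example}

\begin{theorem}[Bar-Natan and Dancso~{\cite[Section~3.6]{BD}}; proof in
Section~\ref{sec:proof}]\label{thm:main}
For every long w-knot $K$, in $\Asw$,
\[
  Z(K)=\exp\bigl(\slk(K)D_A\bigr)\cdot
    \exp\bigl(-w\bigl(\log A(K)(e^x)\bigr)\bigr).
\]
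\end{theorem}

In particular, upon setting $D_A=0$ and $w_k=x^k$ for $k\geq2$, the invariant
$Z(K)$ becomes $1/A(K)(e^x)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\summary{The proof has three steps. {\bf Commuting:} the factors of which $D_A$
and the wheels are made commute with tails and with each other
(Section~\ref{subsec:commute}). {\bf Sliding:} hence every arrow diagram is a
sum over permutations (Section~\ref{subsec:slide}). {\bf Counting:} hence
$\log Z$ is a sum over cycles, which we evaluate (Section~\ref{subsec:count}).}

\subsection{Commuting}\label{subsec:commute}
A ``block'' is either a ``bracket'' $[h_p,t_q]$ with $p\neq q$, or a ``short
arrow'' $t_ph_p=h_pt_p$.

\begin{lemma}\label{lem:blocks}
Within any diagram, a block commutes with an adjacent tail and with an adjacent
block.
\end{lemma}

\begin{proof}
The $\aft$ relation replaces a bracket $[h_p,t_q]$ by the tail $t_q$, and makes
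no other change except at the site of $h_q$. So by TC, brackets commute with
tails.

Given this, the same replacement shows that $[h_p,t_q]$ commutes with another
bracket $[h_u,t_v]$ if the latter does not contain $h_q$, that is, if $u\neq q$.
By symmetry they also commute if $v\neq p$. If $u=q$ and $v=p$, then exchanging
the two brackets is just the renaming $p\leftrightarrow q$.

Finally, short arrows commute with every letter. For heads,
$[h_p,t_qh_q]=[h_p,t_q]h_q-t_q[h_q,h_p]$ vanishes by $\aft$. For tails, TC and
then $\aft$ give
\[
  \cdots[t_ph_p,t_q]\cdots h_q\cdots
  =\cdots t_p[h_p,t_q]\cdots h_q\cdots
  =\cdots t_pt_q\cdots[h_q,h_p]\cdots,
\]
with the two sites in either order. The last expression vanishes, as its two
terms differ only by TC and the renaming $p\leftrightarrow q$.
\end{proof}

In particular $D_A,w_2,w_3,\dots$ commute with each other. For a permutation
$\sigma\in\mathfrak S_m$, let $w_\sigma$ be the product of one $D_A$ for each
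fixed point of $\sigma$ and one $w_k$ for each cycle of $\sigma$ of length
$k\geq2$.

\subsection{Sliding}\label{subsec:slide}

\begin{proposition}\label{prop:slide}
Let $D$ be an arrow diagram of degree $m$, and with $d_p$ and $T_{pq}$ taken
from $D$, let $M_{pq}:=-d_pT_{pq}$. Then in $\Asw$,
\begin{equation}\label{eq:slide}
  D=\sum_{\sigma\in\mathfrak S_m}w_\sigma
    \prod_{p\colon\sigma p\neq p}M_{p,\sigma p}.
\end{equation}
\end{proposition}

\begin{proof}
Hold the heads fixed. They cut the line into $m+1$ gaps, and by TC a diagram
with these heads is determined by saying which gap each tail is in. Extending
multilinearly, we may place each tail at a formal linear combination of gaps.
Let
\[
  \delta_q:=(\text{the gap just right of }h_q)
    -(\text{the gap just left of }h_q),
\]
and let $\epsilon_p$ be the gap that touches $h_p$ on the side on which $t_p$
lies in $D$. The walk from $\epsilon_p$ to $t_p$ goes in the direction $-d_p$
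and passes exactly the heads $h_q$ with $T_{pq}=1$. So by telescoping,
\[ (\text{the gap of }t_p)=\epsilon_p+\sum_{q\neq p}M_{pq}\delta_q. \]
Substituting this for all $p$ at once and expanding, we get
\[ D=\sum_{f\colon[m]\to[m]}D_f\prod_{p\colon f(p)\neq p}M_{p,f(p)}, \]
where in $D_f$ the tail $t_p$ is placed at $\epsilon_p$ if $f(p)=p$ and at
$\delta_{f(p)}$ otherwise.

Thus $D_f$ is a product of $m$ factors, one for each head $h_q$. To make that
factor, start from the short arrow $t_qh_q$ if $f(q)=q$ and from $h_q$
otherwise, and apply $[\,\cdot\,,t_p]$ for each $p\neq q$ with $f(p)=q$. The
first tail to join $h_q$ turns it into a block. A second tail would make the
commutator of a block with a tail, which is $0$ by Lemma~\ref{lem:blocks}. Hence
$D_f=0$ unless $f$ is injective, that is, a permutation $\sigma$.

In that case $D_\sigma$ is the product, in some order, of the short arrows
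$t_ph_p$ with $\sigma p=p$ and of the brackets $[h_{\sigma p},t_p]$ with
$\sigma p\neq p$. By Lemma~\ref{lem:blocks} we may list these blocks following
the cycles of $\sigma$, and then $D_\sigma=w_\sigma$ by~\eqref{eq:wheel}.
\end{proof}

\subsection{Counting}\label{subsec:count}
From here to the end of this section, $d_i$, $T$ and $S$ refer to the Gauss
diagram $G$ of $K$. Given a ``colouring'' $c\colon[m]\to[n]$, let $G_c$ be the
arrow diagram of degree $m$ whose arrow $p$ is a copy of arrow $c(p)$ of $G$,
where copies of the same arrow are nested with the larger labels outside. There
are $m!/(k_1!\cdots k_n!)$ colourings that use each colour $i$ exactly $k_i$
times, so~\eqref{eq:Z} reads
\[
  Z(K)=\sum_{m\geq0}\frac1{m!}\sum_{c\colon[m]\to[n]}
    s_{c(1)}\cdots s_{c(m)}\,G_c.
\]
The matrix $M$ of $G_c$ is $M_{pq}=-d_{c(p)}\tau_{pq}$, where
\[
  \tau_{pq}:=\begin{cases}
    T_{c(p)c(q)} & \text{if }c(p)\neq c(q),\\
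    1 & \text{if }c(p)=c(q)\text{ and }p>q,\\
    0 & \text{otherwise.}
  \end{cases}
\]
So by Proposition~\ref{prop:slide}, $s_{c(1)}\cdots s_{c(m)}G_c$ is the sum over
$\sigma\in\mathfrak S_m$ of the product of the ``weights'' of the coloured
cycles of $\sigma$. Here a fixed point of colour $i$ has weight $s_iD_A$, and a
cycle $\gamma$ of length $k\geq2$ has weight
\begin{equation}\label{eq:weight}
  w_k\prod_{p\in\gamma}(-S_{c(p)})\,\tau_{p,\gamma p}.
\end{equation}

Let $g_k$ be the total weight of all the coloured cyclic permutations of a set
of $k$ labels. It does not depend on the set, as $\tau$ sees only the colours
and the relative order of the labels. A coloured permutation of $[m]$ is a set
partition $\pi$ of $[m]$ along with a coloured cycle on each part. Hence
\begin{equation}\label{eq:exp}
  Z(K)=\sum_{m\geq0}\frac1{m!}\sum_\pi\prod_{U\in\pi}g_{|U|}
  =\exp\Bigl(\sum_{k\geq1}\frac{g_k}{k!}\Bigr).
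\end{equation}
The second equality is the exponential formula~\cite[Corollary~5.1.6]{St}, valid
for any commuting elements $g_k$ of degree $k$. By definition,
$g_1=\sum_is_iD_A=\slk(K)D_A$.

Now let $k\geq2$. The weight~\eqref{eq:weight} of a coloured cycle on $[k]$
vanishes unless the label decreases at every step in which the colour stays the
same, so consider only such cycles. Labels cannot decrease all the way around,
so the colour does change. Cutting wherever it changes breaks the cycle into
$r\geq2$ ``runs''. Each run has a single colour and decreasing labels, so it is
determined by its colour and its set of labels. Therefore a cycle with $r$ runs,
together with one of the $r$ choices of a first run, is the same thing as
\begin{itemize}
\item a sequence of colours $i_1,\dots,i_r$ with $i_{a-1}\neq i_a$ for all $a$,
where $i_0:=i_r$, and
\item an ordered partition of $[k]$ into $r$ sets, of some sizes
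$k_1,\dots,k_r\geq1$.
\end{itemize}
Its weight is $w_k\prod_aT_{i_{a-1}i_a}(-S_{i_a})^{k_a}$, and there are
$k!/(k_1!\cdots k_r!)$ ordered partitions with given sizes. As $T_{ii}=0$, the
conditions $i_{a-1}\neq i_a$ and $r\geq2$ may be dropped. With
$B:=T(e^{-xS}-I)$ we find that
\begin{align*}
  \sum_{k\geq2}\frac{g_k}{k!}
  &=w\Bigl(\sum_{r\geq1}\frac1r\sum_{i_1,\dots,i_r}\prod_{a=1}^r
    T_{i_{a-1}i_a}\sum_{k_a\geq1}\frac{(-xS_{i_a})^{k_a}}{k_a!}\Bigr)\\
  &=w\Bigl(\sum_{r\geq1}\frac{\tr B^r}{r}\Bigr)
  =-w\bigl(\log\det(I-B)\bigr).
\end{align*}
By Definition~\ref{def:T}, $\det(I-B)=A(K)(e^x)$. Substituting
into~\eqref{eq:exp} proves Theorem~\ref{thm:main}.\qed

\section{Odds and Ends}\label{sec:odds}

\subsection{An Example up to Degree 3}
For the Gauss diagram of Example~\ref{ex:two}, Proposition~\ref{prop:slide}
gives $G(k,0)=G(0,k)=D_A^k$, $G(1,1)=D_A^2-w_2$, and
\[
  G(2,1)=D_A^3-2D_Aw_2+w_3,\qquad G(1,2)=D_A^3-2D_Aw_2-w_3.
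\]
So by~\eqref{eq:Z}, $Z=1+w_2-w_3+\cdots$. This agrees with
\[ -\log A(e^x)=-\log\left(1-(1-e^{-x})^2\right)=x^2-x^3+\cdots. \]

\subsection{The Structure Theorem}\label{subsec:structure}
Theorem~\ref{thm:main} computes $Z(K)$ from $\slk(K)$ and $A(K)$. To go back one
needs to know that $D_A$ and the wheels are independent. This is shown
in~\cite[Sections~3.4 and~3.5]{BD} using Jacobi diagrams and Lie algebras. It
can also be read from~\eqref{eq:slide}.

\begin{proposition}
$\Asw$ is the algebra of power series in the free commuting variables
$D_A,w_2,w_3,\dots$. Consequently, $Z(K)$ determines $\slk(K)$ and $A(K)$.
\end{proposition}

\begin{proof}
These elements commute and generate, by Lemma~\ref{lem:blocks} and
Proposition~\ref{prop:slide}. Let $P(D)$ be the right hand side
of~\eqref{eq:slide}, read as a polynomial in free variables $D_A,w_2,w_3,\dots$.
It is enough to show that $P$ descends to an algebra map on $\Asw$ that takes
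each generator to the variable of the same name. With $\chi$ denoting truth
value and $<$ the order along the line,
\[ M_{uv}=\chi(h_v<t_u)-\chi(h_v<h_u)\qquad\text{for }u\neq v. \]
So TC and RI do not change $M$.

The four diagrams in a $\aft$ relation differ only in the position of $h_p$.
Hence they share the entries $M_{uv}$ with $u,v\neq p$, and the numbers
$y_v:=\chi(h_v<t_p)-\chi(h_v<t_q)$ for $v\neq p$. In the two diagrams on the
left $M_{pv}=y_v$, and the only entry that differs is $M_{qp}$, which is larger
by $1$ in the first. So $P$ takes the left side to
\begin{equation}\label{eq:left}
  \sum_{\sigma\colon\sigma q=p}w_\sigma\,y_{\sigma p}
    \prod_{u\neq p,q;\ \sigma u\neq u}M_{u,\sigma u}.
\end{equation}
In the two diagrams on the right, $M_{up}=M_{uq}$ and $M_{pv}-M_{qv}=y_v$ for
$u,v\notin\{p,q\}$. The only entries that differ are $(M_{pq},M_{qp})$, equal to
$(\alpha-1,\beta)$ in the first and to $(\alpha,\beta-1)$ in the second, where
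$\alpha:=\chi(h_q<t_p)$ and $\beta:=\chi(h_q<t_q)$. Permutations that use
neither entry cancel. Those that swap $p$ and $q$ get the factor
$(\alpha-1)\beta-\alpha(\beta-1)=y_q$. The rest come in pairs of the same cycle
type, one containing $u\mapsto q\mapsto p\mapsto v$ and the other containing
$u\mapsto p\mapsto q\mapsto v$, and a pair gets the factor
$M_{uq}M_{pv}-M_{up}M_{qv}=M_{uq}y_v$. So $P$ takes the right side
to~\eqref{eq:left} too.

The matrix $M$ of a concatenation is block diagonal, so $P$ is multiplicative,
and clearly $P(D_A)=D_A$. For $k\geq2$, replacing $t_ph_{p+1}$ by $h_{p+1}t_p$
in a term of~\eqref{eq:wheel} (indices modulo $k$) raises $M_{p,p+1}$ by $1$ and
changes no other entry. So the alternating sum extracts the coefficient of
$M_{12}M_{23}\cdots M_{k1}$ in~\eqref{eq:slide}, and $P(w_k)=w_k$.

Finally, $\log A(K)(e^x)=-\sum_r\tr(B^r)/r$ has no terms of degree below $2$,
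because $B$ is divisible by $x$ and $\tr B=0$. So by Theorem~\ref{thm:main},
both this series and $\slk(K)$ can be read from $\log Z(K)$.
\end{proof}

\section{Glossary of Notation}\label{sec:glossary}

{\small\begin{multicols}{2}\noindent
$\delta_q$, $\epsilon_p$\quad placements of a tail\hfill\ref{subsec:slide}\\
$\tau$\quad the matrix $T$ of $G_c$\hfill\ref{subsec:count}\\
$\Asw$\quad diagrams mod TC, $\aft$, RI\hfill\ref{subsec:arrows}\\
$A(K)$\quad Alexander polynomial\hfill\ref{subsec:Alexander}\\
$B$\quad $T(e^{-xS}-I)$\hfill\ref{subsec:count}\\
$D_A$\quad the single arrow\hfill\ref{subsec:arrows}\\
$d_p$\quad direction of an arrow\hfill\ref{subsec:Alexander}\\
$G$\quad Gauss diagram of $K$\hfill\ref{subsec:Z}\\
$G_c$\quad $G$ with labelled copies\hfill\ref{subsec:count}\\
$g_k$\quad total weight of $k$-cycles\hfill\ref{subsec:count}\\
$h_p$, $t_p$\quad head and tail of an arrow\hfill\ref{subsec:arrows}\\
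$M_{pq}$\quad $-d_pT_{pq}$\hfill\ref{subsec:slide}\\
$S$\quad $\operatorname{diag}(s_id_i)$\hfill\ref{subsec:Alexander}\\
$s_i$, $\slk$\quad crossing signs, their sum\hfill\ref{subsec:Z}\\
$T$\quad which arrow spans which head\hfill\ref{subsec:Alexander}\\
$w_k$, $w$\quad wheels, $x^k\mapsto w_k$\hfill\ref{subsec:arrows}\\
$w_\sigma$\quad monomial of a permutation\hfill\ref{subsec:commute}\\
$Z$\quad the expansion\hfill\ref{subsec:Z}
\end{multicols}}

\end{document}
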